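\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\sfp}{\mathsf p}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dto}{\overset{d}{\to}}
\newcommand{\cond}[1]{{\rm[{\bf #1}]}}

\begin{document}
\title{Limit laws of penalized estimators in analytic singular models}
\author{Claude}
\date{Autonomous unpublished manuscript}
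\maketitle

\noindent{\it Summary}\quad
We study penalized quasi-maximum likelihood estimators in real analytic models with an arbitrary set of true values. Once the estimator is consistent, each of its coordinates either equals its limit with probability tending to one, or has a non-zero limit law at an exact power rate. This holds for every penalty of order $T^{r/2}$, $0\le r<2$, that is built from analytic and power functions. It removes the parsimony and first-order identifiability conditions from a theorem of Yoshida and Yoshida, doubles the range of $r$, and admits nuisance parameters that survive in the limit. If all coordinates carry a Bridge or Lasso penalty with generic weights and $r>1$, the centered estimator is asymptotically normal, however singular the model is. Selection consistency is proved whenever the Bridge exponent is below a threshold given by two \L ojasiewicz exponents. Examples show that both thresholds are sharp. The conditions are verified for independent observations with an analytic likelihood ratio, which includes overfitted normal mixtures and neural network regression.

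\section{Introduction}
This article describes the asymptotic behavior of penalized estimators in analytic models, with no assumption on the geometry of the true values. Let $\cH_T(\theta,\tau)$ be a quasi-log likelihood function, where $\theta\in\R^\sfp$ and $\tau$ is a nuisance parameter. The Bridge estimator of Frank and Friedman \cite{FF} maximizes
\begin{equation}\label{bridge}
\cH_T(\theta,\tau)-T^{r/2}\,\Pi(\theta),\qquad \Pi(\theta)=\sum_{j=1}^{\sfp}\kappa_j|\theta_j|^q .
\end{equation}
For linear regression, its limit distribution was found by Knight and Fu \cite{KF}; see also Radchenko \cite{Ra}.

Yoshida and Yoshida \cite{YY}, building on \cite{YY0}, extended this theory to non-identifiable models. For (\ref{bridge}), their Theorems 3.1 and 3.4 give the limit distribution and selection consistency in the range $q<r\le1$. They assume that $\Pi$ has a unique minimizer $\theta^*$ among the true values (their condition [H3]), that deleting the zero coordinates of $\theta^*$ leaves a model identifiable to first order ([H2]), and that $\tau$ drops out of the local expansion at $\theta^*$ ([H5]). They suggest resolution of singularities as a way to reach more complicated models. However, these conditions can fail in very simple models. If the law of the data depends only on $\theta_1\theta_2$ and the true value of the product is one, no true value satisfies [H2]. The same happens when the law depends only on $(1-\theta)^2$ and the true value is $\theta=1$.

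One might hope that the Bridge estimator is selection consistent and asymptotically normal in every analytic model. Both parts of this statement are false (Section \ref{sec:ex}). We prove the following instead.
\begin{description}
\item[(I)] \emph{A limit law always exists} (Theorem \ref{thm:law}, Corollary \ref{cor}). For all weights and all $0\le r<2$, the estimator and its support converge in distribution. Each coordinate of the estimation error either vanishes with probability tending to one, or converges to a non-zero limit after multiplication by a power of $T$. The exponent is rational if $q$ and $r$ are, and logarithmic factors never occur. Conditions [H2] and [H5] are not needed, and [H3] serves only to make the centering non-random. The unpenalized estimator is included.
\item[(II)] \emph{The limit is normal when $r>1$} (Theorem \ref{thm:normal}), after a deterministic centering, provided that $q\le1$, all coordinates are penalized and the weights avoid a null set. The threshold $r=1$ is sharp.
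\item[(III)] \emph{Selection is consistent for $q<ab$ and $q/b<r<2$} (Theorem \ref{thm:sel}), where $a$ and $b$ are \L ojasiewicz exponents of the model and of the parameter space. Under [H2] on a box, $a=b=1$. The bound on $q$ is sharp.
\end{description}

Let us indicate the idea behind (I). Replace the empirical process in $\cH_T$ by its Gaussian limit $W$. Once $W$ is fixed, the maximizer is a function of $T$ that is definable in an o-minimal structure, so it behaves like a power of $T$. The difficulty is that a degenerate maximizer may be sensitive to the error of this replacement. We show that the error has \emph{exactly} the same effect on the maximizer as a small shift of $W$ in a fixed finite-dimensional space. The space is supplied by the Noetherian property of analytic germs, and the shift by convex duality. Definable functions are insensitive to small shifts of a generic argument, and $W$ is almost surely generic. For (II), a similar argument turns the entire noise into a small shift of the weights $\kappa_j$.

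Likelihood ratios in singular models have been studied by Liu and Shao \cite{LS}, Drton \cite{Dr} and recently Ekvall et al.\ \cite{EHBA}, and Watanabe \cite{Wa} obtained the asymptotics of training and generalization errors in analytic models. For the estimator itself, the results known to us concern particular types of singularity. Rotnitzky et al.\ \cite{RCBR} treat information matrices of corank one, and Chen \cite{Ch} and Ho and Nguyen \cite{HN} give rates for finite mixtures. Khalili et al.\ \cite{KLNH} prove feature selection consistency in overspecified mixtures of regressions, and Mendes \cite{Me} proves consistent order selection in non-identified regressions. Several of our tools have precedents. The ideal generated by a model is a standard object of singular learning theory \cite{Wa,Li}. The regularity of tame optimization problems under generic linear perturbations is due to Bolte et al.\ \cite{BDL} and Drusvyatskiy et al.\ \cite{DIL}. Duchi and Ruan \cite{DR} connect such perturbations with asymptotic normality in non-degenerate problems.

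Our results do not contain those of \cite{YY} in every respect. That paper allows non-analytic models, data-dependent weights and mixed normal limits, which (I) and (II) do not cover. Also, (I) characterizes the rate and the limit through a deterministic problem, and gives no closed formula for them.

Section \ref{sec:pre} collects facts on definable functions, and Section \ref{sec:main} states the main results. Independent observations are treated in Section \ref{sec:iid}, and sharpness in Section \ref{sec:ex}. The proofs are in Sections \ref{sec:proofs} and \ref{sec:proofiid}. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Preliminary}\label{sec:pre}
Fix a countable subfield $\K$ of $\R$. For (\ref{bridge}), it must contain $q$ and $r$. A set or function is called \emph{definable} if it is definable, with real parameters, in the real field expanded by the restricted analytic functions and the powers $t^\gamma$, $\gamma\in\K$. Semialgebraic sets and compact subanalytic sets are definable. So is the restriction to a compact definable set of a function analytic on a neighborhood of that set. Definability is preserved by first-order constructions, such as suprema, limits, derivatives and lexicographic minima. We use the following facts from Miller \cite{Mi} and van den Dries and Miller \cite[Section 4]{DM}.
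\begin{description}
\item[(D1)] Definable sets are Borel, and their boundaries are Lebesgue null. A definable function on an open set is of class $C^2$ outside a closed definable null set.
\item[(D2)] (\L ojasiewicz inequality) If $f,g$ are continuous and definable on a compact set and $\{f=0\}\subset\{g=0\}$, then $|g|\le C|f|^a$ for some $a\in(0,1]$.
\item[(D3)] (Piecewise uniform asymptotics) If $f:(0,1)\times A\to\R$ is definable, there is a finite set $\Gamma\subset\K$ with the following property. For each $x\in A$, either $f(t,x)=0$ for all small $t$, or $t^{-\gamma}f(t,x)$ has a finite non-zero limit as $t\downarrow0$ for some $\gamma\in\Gamma$.
\end{description}
We say that a property holds \emph{near $(0,x)$} if it holds on $(0,\delta)\times\{x';|x'-x|<\delta\}$ for some $\delta>0$.

\begin{lemma}\label{lem:gen}
Let $A\subset\R^k$ be open and $f:(0,1)\times A\to\R$ definable. For almost every $x\in A$:
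\begin{description}
\item[(i)] either $f=0$ near $(0,x)$, or for some $\gamma\in\K$, $t^{-\gamma}f(t,x')$ has a finite non-zero limit as $(t,x')\to(0,x)$;
\item[(ii)] $f$ is of class $C^2$ and $|\partial_xf|\le C|f|$ near $(0,x)$.
\end{description}
\end{lemma}
\begin{proof}
By (D3), $A$ is a finite union of definable sets. On each, either $f(\cdot,x)$ vanishes for small $t$, in which case we put $\gamma=0$ and $l(x)=0$, or $t^{-\gamma}f(t,x)\to l(x)\ne0$ with a fixed $\gamma$. Almost every $x$ is interior to one of these sets. There the functions
\[
t_n(x)=\sup\big\{s\le1;\ |t^{-\gamma}f(t,x)-l(x)|\le|l(x)|/n\ \text{ for all }t<s\big\}
\]
are positive and definable. By (D1), almost every $x$ is a continuity point of $l$ and of all $t_n$. This gives (i).

The set where $f$ is not locally $C^2$ is definable and has empty interior. Applying (i) to its indicator shows that $f$ is $C^2$ near $(0,x)$ for almost every $x$. Now apply (i) to $\partial_{x_i}f$. If its exponent $\gamma'$ were smaller than the exponent $\gamma$ of $f$, integration along a short fixed segment would give increments of $f$ of exact order $t^{\gamma'}$. This contradicts $f=O(t^\gamma)$, and (ii) follows.
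\end{proof}

\section{Penalized quasi-maximum likelihood estimation in analytic models}\label{sec:main}
\subsection{Settings}
The parameter $z=(\theta,\tau)$ ranges over a compact set $\Xi\subset\R^\sfp\times\R^{\mathsf s}$, which need not be a product. The index $T$ tends to infinity through a subset of $[1,\infty)$. Let $h:\Xi\to[0,\infty)$ be continuous. Its zero set $\Xi^*$, assumed non-empty, is the set of true values. Let $\cH_T$ be a continuous real random field on $\Xi$, normalized to vanish on $\Xi^*$.

The penalty $E_T(z)$ is deterministic, defined for all real $T\ge1$ and continuous in $z$. It satisfies $0\le E_T\le CT^{r/2}$ for some $r\in[0,2)$. The \emph{first maximizer} of a continuous function on a compact set is its lexicographically smallest maximizer. The penalized quasi-maximum likelihood estimator (PQMLE) $\hat z_T=(\hat\theta_T,\hat\tau_T)$ is the first maximizer of
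\[
\bH_T=\cH_T-E_T .
\]
In the Bridge case $E_T=T^{r/2}\Pi$, we denote by $\cM$ the set of minimizers of $\Pi$ on $\Xi^*$. We write $\supp\theta=\{j;\theta_j\ne0\}$.

For a bounded open set $\cD$ in a complex Euclidean space, $A(\cD)$ is the real Hilbert space of square integrable holomorphic functions on $\cD$ that are real at real points. Its norm $\|\cdot\|$ dominates all derivatives on compact subsets of $\cD$. Consider the following conditions.
\begin{description}
\item[\cond{C1}] There are $[1,\infty]$-valued random variables $C_T=O_P(1)$ such that $\cH_T(z)\le C_T-Th(z)^2/C_T$ for all $z\in\Xi$.
\item[\cond{C2}] The set $\Xi$ and the function $(T,z)\mapsto E_T(z)$ are definable, and
\[
\cH_T=\sqrt T\,W_T-TK+\sqrt T\,R_T\quad\text{on }\Xi,
\]
where the three terms are as follows.
\begin{description}
\item[(a)] For some $\cD\supset\Xi$, $W_T$ converges in distribution in $A(\cD)$ to a centered Gaussian element $W$, and takes values in the support $\cB$ of $W$. Moreover $h(z)^2=\E[W(z)^2]$. We put $d(z,z')=\{\E|W(z)-W(z')|^2\}^{1/2}$.
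\item[(b)] $K$ is deterministic and definable, vanishes on $\Xi^*$, and satisfies
\[
K\ge ch^2,\qquad |K(z)-K(z')|\le C\{h(z)+h(z')\}\,d(z,z').
\]
\item[(c)] For some $\sigma\in(0,(2-r)/4)$ and some $\varrho_T=o_P(1)$,
\[
|R_T(z)-R_T(z')|\le\varrho_T\,d(z,z')\quad\text{for all }z,z'\in N_T:=\{h\le T^{-\sigma}\}.
\]
\end{description}
\end{description}
Condition \cond{C1} follows from [H1] of \cite{YY}, with our $h$ the norm of theirs, when their $\cH_T(\theta^*,\tau)$ is free of $\tau$. Neither condition restricts the shape of $\Xi^*$ or the rank of the information matrix. Both are verified in Section \ref{sec:iid}. The Bridge, Lasso, ridge, group Lasso and SCAD penalties are definable when their tuning parameters are powers of $T$, and so is $E_T=0$.

\subsection{Asymptotic behavior of the PQMLE}
For $F\in\cB$, let $\vartheta_T(F)$ be the first maximizer on $\Xi$ of the deterministic function
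\[
\G_T(F,z)=\sqrt T\,F(z)-TK(z)-E_T(z).
\]
The main result is the following.

\begin{theorem}\label{thm:law}
Assume \cond{C1} and \cond{C2}, and let $\chi:[1,\infty)\times\Xi\to\R^m$ be definable.
\begin{description}
\item[(i)] If $L=\lim_{T\to\infty}\chi(T,\vartheta_T(W))$ exists in $\R^m$ almost surely, then $\chi(T,\hat z_T)\dto L$.
\item[(ii)] Let $m=1$. Either $\chi(T,\vartheta_T(W))$ is almost surely zero for large $T$, and then $P[\chi(T,\hat z_T)=0]\to1$; or there is $\gamma\in\K$ such that $L=\lim_{T\to\infty}T^\gamma\chi(T,\vartheta_T(W))$ is almost surely finite,
\[
P[L\ne0]>0,\qquad\text{and}\qquad T^\gamma\chi(T,\hat z_T)\dto L .
\]
\end{description}
\end{theorem}

\begin{corollary}\label{cor}
Assume \cond{C1} and \cond{C2}. Then $(\hat z_T,\supp\hat\theta_T)$ converges in distribution. Suppose further that $E_T=T^{r/2}\Pi$ with $q>0$, $0<r<2$ and arbitrary weights $\kappa_j\ge0$. Then the limit of $\hat z_T$ lies in $\cM$. If all points of $\cM$ have the same $\theta$-component $\theta^*$, there are positive $\gamma_1,\dots,\gamma_\sfp\in\K$ such that
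\[
\big(T^{\gamma_j}(\hat\theta_{j,T}-\theta^*_j)\big)_{j\le\sfp}\dto(L_j)_{j\le\sfp},
\]
and for each $j$, either $P[L_j\neq0]>0$ or $P[\hat\theta_{j,T}=\theta^*_j]\to1$.
\end{corollary}

\subsection{Asymptotic normality}
In this subsection all coordinates are penalized, so $z=\theta$, and $\Xi\subset[0,\infty)^\sfp$. A signed coordinate can be written as the difference of its positive and negative parts, each with its own weight. Some such device is needed, because a symmetric penalty cannot separate $\theta$ from $-\theta$. Let $\theta^\circ_T=\vartheta_T(0)$, the first minimizer of $TK+E_T$.

\begin{theorem}\label{thm:normal}
Assume \cond{C1} and \cond{C2} in this setting, with $E_T=T^{r/2}\Pi$, $0<q\le1$ and $1<r<2$. For Lebesgue almost every $\kappa\in(0,\infty)^\sfp$ the following holds.
\begin{description}
\item[(i)] $\cM$ is a single point $\theta^*$, and $\theta^\circ_T\to\theta^*$. The set $\supp\theta_T^\circ$ is eventually constant, and $P[\supp\hat\theta_T=\supp\theta^\circ_T]\to1$.
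\item[(ii)] Either $P[\hat\theta_T=\theta^*]\to1$, or there are $\gamma\in[(r-1)/2,\,1/2]$ and a matrix $\Sigma\ne0$ such that
\[
T^\gamma(\hat\theta_T-\theta^\circ_T)\dto N(0,\Sigma).
\]
\end{description}
\end{theorem}
By (i), selection is consistent in this range if and only if the deterministic sequence $\theta^\circ_T$ eventually has the support of $\theta^*$.

\subsection{Selection consistency}
Here $E_T=T^{r/2}\Pi$ with all $\kappa_j>0$. Nuisance parameters and signed coordinates are allowed, and \cond{C2} is not assumed. For $S\subset\{1,\dots,\sfp\}$, put $\theta_{S^c}=(\theta_j)_{j\notin S}$ and $\Xi_S=\{z\in\Xi;\theta_{S^c}=0\}$. Let $a,b\in(0,1]$.
\begin{description}
\item[\cond{C3}] Uniformly in $z,z'\in\Xi$,
\[
|\cH_T(z)-\cH_T(z')|\le O_P(1)\big\{\sqrt T+Th(z)+T|z-z'|\big\}|z-z'|.
\]
\item[\cond{C4}] Let $z^*=(\theta^*,\tau^*)\in\cM$ and $S=\supp\theta^*$. For every $z\in\Xi$ in some neighborhood of $z^*$, there are $z'\in\Xi^*\cap\Xi_S$ and $z''\in\Xi_S$ with
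\[
|\theta-\theta'|\le C\{h(z)+|\theta_{S^c}|\}^a,\qquad |z-z''|\le C|\theta_{S^c}|^b .
\]
\end{description}

\begin{theorem}\label{thm:sel}
\begin{description}
\item[(i)] Assume \cond{C1}, \cond{C3} and \cond{C4}. If $q<ab$ and $q/b<r<2$, then for every $\delta>0$,
\[
P\big[\,|\hat z_T-z^*|<\delta\ \text{ and }\ \supp\hat\theta_T=\supp\theta^*\ \text{ for some }z^*\in\cM\,\big]\to1 .
\]
\item[(ii)] Let $\Xi$ and $h$ be definable. Then \cond{C4} holds with $a,b$ not depending on $q$ or $\kappa$. If the weights are equal and $q$ is small enough, every point of $\cM$ minimizes $|\supp\theta|$ on $\Xi^*$.
\end{description}
\end{theorem}

\begin{remark}
Condition [H2] of \cite{YY} gives $a=1$, and $b=1$ when $\Xi$ is a box. The range is then $q<r<2$. Neither endpoint can be included, even in linear regression \cite{KF}. The last assertion of (ii) is a nonlinear form of the equivalence of $\ell^q$ and $\ell^0$ minimization for linear systems; see Peng et al.\ \cite{PYL}.
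\end{remark}

\section{Independent observations with an analytic likelihood ratio}\label{sec:iid}
Let $X,X_1,X_2,\dots$ be independent with density $p^*$. Let $\{p_z\}_{z\in\Xi}$ be probability densities that vanish where $p^*$ does, with $p_z=p^*$ for some $z$. Put
\[
\rho(x,z)=\frac{p_z(x)}{p^*(x)},\qquad \cH_T(z)=\sum_{i=1}^T\log\rho(X_i,z),\qquad h(z)^2=\E\big[(\rho(X,z)-1)^2\big].
\]
\begin{description}
\item[\cond{I}] $\Xi$ is compact and subanalytic. There are a bounded complex open set $\cD\supset\Xi$ and a function $B\ge1$, with $\E[B(X)^n]<\infty$ for all $n$, such that $\rho(x,\cdot)$ extends, measurably in $x$, to an element of $A(\cD)$ with
\[
|\rho(x,\cdot)|\le B(x)\ \text{ on }\cD,\qquad \rho(x,\cdot)\ge1/B(x)\ \text{ on }\Xi .
\]
\end{description}
The logarithm of $\rho$ need not extend to $\cD$. This matters for mixtures.

\begin{theorem}\label{thm:iid}
Assume \cond{I}, and let the penalty be definable. Then \cond{C1}--\cond{C3} hold, and $h$ and $K$ are subanalytic. In particular, for the Bridge penalty one may take $\K=\mathbb Q(q,r)$. In Theorem \ref{thm:normal} {\rm(ii)}, one may center at any minimizer of $T\,{\rm KL}+E_T$, where ${\rm KL}(z)=-\E\log\rho(X,z)$.
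\end{theorem}

\begin{example}
Consider regression with standard normal error $e$ and bounded covariates. Suppose that the regression function is jointly analytic in the covariate and the parameter, as for reduced rank regression or a $\tanh$ network of any depth. Then \cond{I} holds with $B=\exp\{C(1+|e|)\}$. It also holds for independent copies on $[0,1]$ of the counting process $N$ with intensity $g+\sum_j\alpha_j\exp(\beta_jX^j_t)$, $\alpha_j\geq0$, considered in \cite{YY}. Here the covariates are bounded, $g$ is bounded away from zero, and $B=\exp\{C(1+N_1)\}$. Different terms may share a covariate.
\end{example}

\begin{example}[Overfitted normal mixtures]
Let $p_z(x)=\sum_{j=1}^{\sfp}\theta_j\varphi(x-\tau_j)$, where $\varphi$ is the standard normal density on $\R^n$, $\theta$ lies in the simplex and each $\tau_j$ lies in a cube. Then \cond{I} holds with $B=\exp\{C(1+|x|)\}$. Theorem \ref{thm:law} therefore applies, with or without a penalty, to any semialgebraic function of the estimator. An example is the Wasserstein distance $W_1$ from the true mixing measure.

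Let the true mixture have $\sfp_0\le\sfp$ distinct components, and let $q<1$. Merging two components with the same location into the one with the smaller $\kappa_j$ decreases $\Pi$ strictly. Hence the support $S$ of any $z^*\in\cM$ has $\sfp_0$ elements. The functions $\varphi(\cdot-\tau^*_j)$, $j\in S$, and their first derivatives are linearly independent, so $|\theta-\theta^*|\le C\{h(z)+|\theta_{S^c}|\}$ near $z^*$. Moving the mass outside $S$ to one component in $S$ gives $z''$. Thus $a=b=1$, and
\[
P\big[\,|\supp\hat\theta_T|=\sfp_0\,\big]\to1\qquad\text{for all }0<q<1,\ q<r<2\text{ and all positive weights}.
\]
\end{example}

\section{Sharpness of the conditions}\label{sec:ex}
In each example we observe $T$ independent $N(g(z),I)$ vectors whose true mean is zero. Thus $\cH_T=\sqrt T\,\zeta\cdot g-T|g|^2/2$ with $\zeta\sim N(0,I)$. Condition \cond{I} holds, and $h\asymp|g|$. We use the Bridge penalty with positive weights, $0<q\le1$ and $0<r<2$, and write $\epsilon=T^{r/2-1}$.

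\begin{example}[Normality fails for $r\le1$]
Let $g=(1-\theta)^m$ on $[0,1]$, with $m\ge1$ an integer. The substitution $1-\theta=T^{-1/(2m)}v$ shows that for $r\le1/m$,
\[
T^{1/(2m)}(1-\hat\theta_T)\dto\underset{v\ge0}{\rm argmax}\,\big\{\zeta v^m-v^{2m}/2+1_{\{r=1/m\}}\kappa qv\big\}.
\]
For $m=1$ the limit is $\max(\zeta+1_{\{r=1\}}\kappa q,0)$. By the convergence of types, no affine normalization gives a non-degenerate normal limit, whatever the weight. So Theorem \ref{thm:normal} does not extend to any $r\le1$.
\end{example}

\begin{example}[Normality fails with an unpenalized coordinate]
Let $g=(1-\theta)(\cos\tau,\sin\tau)$ on $[0,1]\times[0,2\pi]$. After maximizing over $\tau$, the variable $u=1-\hat\theta_T$ solves $u=|\zeta|/\sqrt T+\epsilon\kappa q(1-u)^{q-1}$ with probability tending to one. The variable $1-\theta_T^\circ$ solves the same equation with $\zeta=0$, if $K=|g|^2/2$. Hence $\sqrt T(\theta^\circ_T-\hat\theta_T)\dto|\zeta|$ for every $r$. Corollary \ref{cor} covers this model, although the nuisance parameter determines the limit.
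\end{example}

\begin{example}[Selection fails for $q\ge ab$]
Let $g=\big((1-\theta_1)^m-\theta_2,\ \theta_2\big)$ on $[0,1]^2$, with $m\ge2$. Then $\Xi^*=\{(1,0)\}$ and $h\asymp(1-\theta_1)^m+\theta_2$, so $a=1/m$ and $b=1$. Let $q\ge1/m$ and $r>1/m$.

On the event $\{\hat\theta_{2,T}=0\}$, the variable $u=1-\hat\theta_{1,T}=o_P(1)$ is positive and solves
\[
mTu^{2m-1}=T^{r/2}\kappa_1q(1-u)^{q-1}+m\sqrt T\zeta_1u^{m-1}.
\]
Since $r>1/m$, this gives $u^{2m-1}/\epsilon\to\kappa_1q/m$ and $\sqrt Tu^m\to\infty$ in probability on that event. Changing $\theta_2$ from $0$ to $u^m/2$ changes $\bH_T$ by
\[
\frac{Tu^{2m}}4+O_P(\sqrt Tu^m)-T^{r/2}\kappa_2\Big(\frac{u^m}2\Big)^q
=T^{r/2}u\Big\{\frac{\kappa_1q}{4m}-2^{-q}\kappa_2u^{mq-1}+o_P(1)\Big\}.
\]
This is positive if $q>1/m$, and also if $q=1/m$ and $\kappa_2/\kappa_1$ is small. In these cases $P[\hat\theta_{2,T}=0]\to0$. As $m$ is arbitrary, no fixed Bridge exponent is selection consistent in all analytic models.
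\end{example}

\section{Proof of Theorems \ref{thm:law}, \ref{thm:normal} and \ref{thm:sel}}\label{sec:proofs}
Comparing $\bH_T(\hat z_T)$ with $\bH_T(z^*)$ and using \cond{C1}, we obtain
\begin{equation}\label{basic}
Th(\hat z_T)^2/C_T+E_T(\hat z_T)-E_T(z^*)\le C_T\qquad(z^*\in\Xi^*).
\end{equation}
Hence $h(\hat z_T)=O_P(T^{-(2-r)/4})$. In the Bridge case with $r>0$, we also get $\Pi(\hat\theta_T)\le\min_{\Xi^*}\Pi+o_P(1)$. By compactness,
\begin{equation}\label{cons}
{\rm dist}(\hat z_T,\cM)=o_P(1).
\end{equation}

We prepare three lemmas. The first two use only the Gaussian element $W$, its support $\cB$ and the compactness of $\Xi$. Recall from \cite{Bo} that the Cameron--Martin space of $W$ is a dense subspace of $\cB$. Its elements have the form $z\mapsto\E[W(z)Y]$ with $Y\in L^2$, and translation by any of them preserves the null sets of the law of $W$.

\begin{lemma}\label{lem:div}
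Let $\cD'$ be a complex neighborhood of a real point $y_0$, and let $\Lambda:\cB\to A(\cD')^m$ be bounded and linear. There are $F_1,\dots,F_k$ in the Cameron--Martin space, a ball $\cD_0$ centered at $y_0$ and a bounded linear map $F\mapsto c^F\in A(\cD_0)^k$ such that
\[
\Lambda F=\sum_{i=1}^kc_i^F\,\Lambda F_i\quad\text{on }\cD_0\qquad(F\in\cB).
\]
\end{lemma}
\begin{proof}
The ring of real analytic germs at $y_0$ is Noetherian. So the module generated by the germs $\Lambda F$, $F\in\cB$, is generated by finitely many of them, say $\Lambda F_1,\dots,\Lambda F_k$. Let $\cD_n$ be the ball of radius $1/n$ about $y_0$. For large $n$, the pairs $(F,c)\in\cB\times A(\cD_n)^k$ with $\Lambda F=\sum c_i\Lambda F_i$ on $\cD_n$ form a Hilbert space. The projections of these spaces to $\cB$ cover $\cB$. By Baire's theorem one of them has a range of second category, and so is surjective by the open mapping theorem. A bounded surjection of Hilbert spaces has a bounded linear right inverse, which gives $c^F$.

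Finally, let $F_i'$ be elements of the Cameron--Martin space close to $F_i$. Then $\Lambda F_i'=\sum_j(\delta_{ij}+c_j^{F_i'-F_i})\Lambda F_j$, and the coefficient matrix is invertible near $y_0$. So the $\Lambda F_i'$ generate the same module, and we may repeat the argument with them.
\end{proof}

\begin{lemma}\label{lem:w}
There are finite families $w=(w_1,\dots,w_k)$ and $\tilde w=(\tilde w_1,\dots,\tilde w_l)$ in the Cameron--Martin space with the following properties.
\begin{description}
\item[(i)] For all $F\in\cB$ and $z,z'\in\Xi$,
\[
|F(z)-F(z')|\le C\|F\|\,|w(z)-w(z')|,\qquad c\,d(z,z')\le|w(z)-w(z')|\le Cd(z,z').
\]
\item[(ii)] Near each $z_0\in\Xi$, we have $\partial F(z)=\partial w(z)\,c^F(z,z)$. Here $\partial w$ is the matrix with columns $\partial w_i$, and $c^F$ is analytic near $(z_0,z_0)$ and depends linearly and boundedly on $F$.
\item[(iii)] For each $F\in\cB$ and $z_0\in\Xi$ there are $\tilde u\in\R^l$ and $C$ such that $\psi=\tilde u\cdot\tilde w-F$ satisfies, for all small $\varrho$,
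\[
|\psi(z)-\psi(z')|\le C\varrho^2|w(z)-w(z')|\qquad\big(z,z'\in\Xi,\ |z-z_0|\le\varrho,\ |z'-z_0|\le\varrho\big).
\]
\end{description}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:div} to $\Lambda F(z,z')=F(z)-F(z')$ at each point of $\Xi\times\Xi$. Cover $\Xi\times\Xi$ by finitely many of the resulting balls, with their radii halved, and let $w$ list all the generators. On each ball,
\begin{equation}\label{div}
F(z)-F(z')=c^F(z,z')\cdot\{w(z)-w(z')\}.
\end{equation}
This gives the first inequality in (i). Taking $F=W$ gives the second, and the third follows from $w_i(z)=\E[W(z)Y_i]$. Differentiating (\ref{div}) in $z$ at $z'=z$ gives (ii).

For (iii), fix $y_0\in\Xi$ and one of the balls containing $(y_0,y_0)$. Let $\Lambda F(y)$ consist of the value and the first derivatives of $c^F$ at $(y,y)$. Apply Lemma \ref{lem:div} to this map at $y_0$. For every real $z_0$ in a neighborhood of $y_0$ and every $F$, we obtain a linear combination $\tilde F$ of a fixed finite family with $\Lambda\tilde F(z_0)=\Lambda F(z_0)$. Then $c^{\tilde F-F}$ and its first derivatives vanish at $(z_0,z_0)$, and (\ref{div}) gives the required bound. Finitely many such neighborhoods cover $\Xi$. Let $\tilde w$ list their families.
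\end{proof}

Every $F\in\cB$ vanishes on $\Xi^*$, and $h(z)=d(z,z^*)$ for $z^*\in\Xi^*$. So (i) also gives $|F|\le C\|F\|h$. The next lemma replaces a Lipschitz perturbation by a linear one.

\begin{lemma}\label{lem:tilt}
Let $G$, $\psi$ and $w$ be continuous on a compact set, with $|\psi(z)-\psi(z')|\le\delta|w(z)-w(z')|$. Suppose that for each $u\in\R^k$ with $|u|\le\delta$, all maximizers of $G+u\cdot w$ give the same value to $w$. Then the first maximizer $\hat z$ of $G+\psi$ is the first maximizer of $G+u\cdot w$ for some $|u|\le\delta$.
\end{lemma}
\begin{proof}
Let $V(u)=\max(G+u\cdot w)$. By Danskin's theorem, $V$ is differentiable at each $|u|\le\delta$, and its gradient is the common value of $w$ at the maximizers. Let $u$ minimize $V(u)-u\cdot w(\hat z)$ over $|u|\le\delta$. Let $z'$ be any maximizer of $G+u\cdot w$, and put $v=w(z')-w(\hat z)$. The first-order condition says that $v\cdot(u'-u)\ge0$ for all $|u'|\le\delta$. Hence $u\cdot v\le-\delta|v|$, and
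\[
G(z')-G(\hat z)\le\psi(\hat z)-\psi(z')\le\delta|v|\le-u\cdot v\le G(z')-G(\hat z).
\]
The first inequality is the optimality of $\hat z$, and the last is that of $z'$. So equality holds throughout. Thus $\hat z$ maximizes $G+u\cdot w$, and every maximizer $z'$ of $G+u\cdot w$ maximizes $G+\psi$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Let $\chi$ be real-valued. Call $F\in\cB$ \emph{stable with exponent} $\gamma\in\K\cup\{\infty\}$ if the following two properties hold as $(T,u)\to(\infty,0)$.
\begin{description}
\item[(S1)] Eventually, all maximizers of $\G_T(F+u\cdot w,\cdot)$ give the same value to $w$.
\item[(S2)] If $\gamma<\infty$, then $T^\gamma\chi(T,\vartheta_T(F+u\cdot w))$ has a finite non-zero limit. If $\gamma=\infty$, then $\chi(T,\vartheta_T(F+u\cdot w))$ is eventually zero.
\end{description}

\emph{Step 1. Stability in finite dimensions.} Fix $F_0\in\cB$. The maximum of $T^{-1/2}\G_T(F_0+u\cdot w,\cdot)$ and the point $\vartheta_T(F_0+u\cdot w)$ are definable functions of $(1/T,u)$. The maximum is convex in $u$, and the value of $w$ at any maximizer is a subgradient. Apply Lemma \ref{lem:gen} to the maximum, to $\chi(T,\vartheta_T)$ and to the bounded coordinates of $\vartheta_T$. For almost every $u_0$, we find that $F=F_0+u_0\cdot w$ is stable and that, for some constant $C_F$,
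\begin{equation}\label{lip}
|\vartheta_T(F+u\cdot w)-\vartheta_T(F)|\le C_F|u|\qquad\text{for large $T$ and small $u$}.
\end{equation}

\emph{Step 2. Only finitely many exponents occur.} For $\tilde u\in\R^l$, $z_0\in\Xi$ and $\varrho>0$, let $\tilde\vartheta_T(\tilde u,z_0,\varrho)$ be the first maximizer of $\G_T(\tilde u\cdot\tilde w,\cdot)$ on $U=\{z\in\Xi;|z-z_0|\le\varrho\}$. This is a single definable family. By (D3), there is a finite set $\Gamma\subset\K\cup\{\infty\}$, containing $\infty$, such that for all $(\tilde u,z_0,\varrho)$ the function $\chi(T,\tilde\vartheta_T)$ is eventually zero or of exact order $T^{-\gamma}$ with $\gamma\in\Gamma$.

Let $F$ be stable with exponent $\gamma<\infty$ and satisfy (\ref{lip}). We claim that $\gamma\in\Gamma$. By (D3), the limit $z_0=\lim_T\vartheta_T(F)$ exists. Take $\tilde u$ and $C$ from Lemma \ref{lem:w} (iii). Choose $\varrho$ so small that $\delta=C\varrho^2$ satisfies $C_F\delta<\varrho/2$ and that, for large $T$ and $|u|\le\delta$, (S1) and (\ref{lip}) hold and
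\[
cT^{-\gamma}\le|\chi(T,\vartheta_T(F+u\cdot w))|\le C'T^{-\gamma}.
\]
For large $T$ and $|u|\le\delta$, the point $\vartheta_T(F+u\cdot w)$ then lies in $U$. So the maximizers of $\G_T(F+u\cdot w,\cdot)$ on $U$ are global maximizers, and the first of them is $\vartheta_T(F+u\cdot w)$. Apply Lemma \ref{lem:tilt} on $U$, with $G=T^{-1/2}\G_T(F,\cdot)$ and $\psi=\tilde u\cdot\tilde w-F$. It gives $\tilde\vartheta_T(\tilde u,z_0,\varrho)=\vartheta_T(F+u_T\cdot w)$ with $|u_T|\le\delta$. Hence $\chi(T,\tilde\vartheta_T)$ has exact order $T^{-\gamma}$, and the claim follows.

\emph{Step 3. $W$ is almost surely stable with exponent in $\Gamma$.} The map $(T,F)\mapsto\vartheta_T(F)$ is Borel. By the Cauchy criterion, the set of stable $F$ with a given exponent is obtained from projections of Borel sets by complements and countable unions. It is therefore universally measurable. Let $\mathcal Z$ be the set of $F$ that are not stable with exponent in $\Gamma$. By Steps 1 and 2, $\{u;F_0+u\cdot w\in\mathcal Z\}$ is Lebesgue null for every $F_0$. By Fubini's theorem, $P[W+u\cdot w\in\mathcal Z]=0$ for some $u$. Since $u\cdot w$ is in the Cameron--Martin space, $P[W\in\mathcal Z]=0$.

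\emph{Step 4. Passage to the estimator.} Let $A_T\subset\Xi$ be Borel sets. Let $\mathcal A\subset\cB$ be a measurable set of functions $F$ that satisfy (S1) and for which $\vartheta_T(F+u\cdot w)\in A_T$ for large $T$ and small $u$. We show that
\begin{equation}\label{transfer}
\varliminf_{T\to\infty}P[\hat z_T\in A_T]\ge P[W\in\mathcal A].
\end{equation}
Fix $F\in\mathcal A$, and let both properties hold for $|u|\le\delta$ and large $T$. Since $|F+u\cdot w|\le Ch$, any maximizer of $\G_T(F+u\cdot w,\cdot)$ satisfies $cTh^2\le C\sqrt Th+CT^{r/2}$. So it lies in $N_T$ for large $T$. By (\ref{basic}), also $P[\hat z_T\in N_T]\to1$. Write
\[
T^{-1/2}\bH_T=T^{-1/2}\G_T(F,\cdot)+\psi,\qquad\psi=W_T-F+R_T .
\]
By Lemma \ref{lem:w} (i) and \cond{C2} (c), on $N_T$ we have
\[
|\psi(z)-\psi(z')|\le C_0\big(\|W_T-F\|+\varrho_T\big)|w(z)-w(z')|
\]
for a constant $C_0$. Let $\mathcal U_F$ be the open ball in $\cB$ with center $F$ and radius $\delta/(2C_0)$. Suppose that $T$ is large, $W_T\in\mathcal U_F$, $\varrho_T\le\delta/(2C_0)$ and $\hat z_T\in N_T$. Lemma \ref{lem:tilt}, applied on $N_T$, then gives
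\[
\hat z_T=\vartheta_T(F+u\cdot w)\in A_T\qquad\text{for some }|u|\le\delta .
\]
Since $\cB$ is separable, for any $\varepsilon>0$ a finite union $\mathcal U$ of the balls $\mathcal U_F$ has $P[W\in\mathcal U]\ge P[W\in\mathcal A]-\varepsilon$. The portmanteau theorem gives $\varliminf P[W_T\in\mathcal U]\ge P[W\in\mathcal U]$, and (\ref{transfer}) follows.

\emph{Step 5. Conclusion.} In (i), $W$ is almost surely stable for each component of $\chi$. The exponents are non-negative because $L$ is finite. So $\chi(T,\vartheta_T(W+u\cdot w))\to L$ as $(T,u)\to(\infty,0)$. For an open set $O\subset\R^m$, (\ref{transfer}) with $A_T=\{z;\chi(T,z)\in O\}$ gives $\varliminf P[\chi(T,\hat z_T)\in O]\ge P[L\in O]$. This proves (i).

In (ii), let $\gamma$ be the smallest element of the finite set $\Gamma$ that is the exponent of $W$ with positive probability. If $\gamma=\infty$, use (\ref{transfer}) with $A_T=\{z;\chi(T,z)=0\}$. Otherwise $L$ is almost surely finite, and it is non-zero when the exponent of $W$ equals $\gamma$. Apply (i) to $T^\gamma\chi$.
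\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By (D3), a bounded definable function of $T$ has a limit. So Theorem \ref{thm:law} (i) applies to $\chi=(z,(1_{\{\theta_j\ne0\}})_j)$. In the Bridge case, the limit lies in $\cM$ by (\ref{cons}). Apply Theorem \ref{thm:law} (ii) to each $\theta_j-\theta_j^*$, taking $\gamma_j=1$ in the first alternative. The exponents are positive by (\ref{cons}). The joint convergence follows from Theorem \ref{thm:law} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Put $\epsilon=T^{r/2-1}$ and $\eta=T^{(1-r)/2}$. Both tend to zero. Let $\phi(\theta)=(\theta_j^q)_j$, which is injective. The Jacobian of its inverse is $D(\theta)=q^{-1}{\rm diag}(\theta_j^{1-q})$, with $0^0=1$. The point $\vartheta_T(F)$ minimizes $K/\epsilon+\kappa\cdot\phi-\eta F$. Let
\[
V(\epsilon,\kappa)=\min_\Xi\,(K/\epsilon+\kappa\cdot\phi),
\]
and let $\theta^\circ(\epsilon,\kappa)$ be the first minimizer. We take $\kappa$ outside the null sets that Lemma \ref{lem:gen} gives for the finitely many definable functions of $(\epsilon,\kappa)$ used below.

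The concave function $\kappa\mapsto\min_{\Xi^*}\kappa\cdot\phi$ is differentiable almost everywhere, and $\phi(\theta)$ is a supergradient for each $\theta\in\cM$. So we may also assume that $\cM=\{\theta^*\}$. As in (\ref{cons}), $\theta^\circ(\epsilon,\kappa)\to\theta^*$.

\emph{Step 1. Growth at the deterministic minimizer.} Near $(0,\kappa)$, the concave function $V(\epsilon,\cdot)$ is $C^2$. So the minimizer is unique, and $x=\phi(\theta^\circ)$ equals $\partial_\kappa V$. The matrix $M=-\partial_\kappa x$ is symmetric. By Lemma \ref{lem:gen}, near $(0,\kappa)$ each $x_j$ either vanishes identically or varies by at most a factor $2$ for fixed $\epsilon$, and
\begin{equation}\label{M}
|M_{ij}|\le C\min(x_i,x_j),\qquad \partial_\kappa\theta^\circ=-D(\theta^\circ)M .
\end{equation}
Hence, for $(\epsilon,\kappa')$ near $(0,\kappa)$, $x=x(\epsilon,\kappa')$ and all small $v$, Taylor's formula gives
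\[
V(\epsilon,\kappa'+v)\ge V(\epsilon,\kappa')+x\cdot v-C\textstyle\sum_jx_jv_j^2 .
\]
For $\theta\in\Xi$ and $y=\phi(\theta)$, the left side is at most $K(\theta)/\epsilon+(\kappa'+v)\cdot y$. Choose $v_j=c(x_j-y_j)/(x_j+y_j)$ with $c$ small, reading $0/0$ as $0$. We obtain
\begin{equation}\label{growth}
K(\theta)/\epsilon+\kappa'\cdot y-V(\epsilon,\kappa')\ge c'\mathcal E(x,y),\qquad \mathcal E(x,y)=\sum_j\frac{(x_j-y_j)^2}{x_j+y_j}.
\end{equation}

\emph{Step 2. The noise shifts the weights.} Fix $F\in\cB$. Put $\theta'=\vartheta_T(F)$ and $\kappa'=\kappa-\eta D(\theta')\partial F(\theta')$, so that $\kappa'-\kappa=O(\eta)$. We claim that for large $T$,
\begin{equation}\label{shift}
\vartheta_T(F)=\theta^\circ(\epsilon,\kappa').
\end{equation}
Put $\theta''=\theta^\circ(\epsilon,\kappa')$, $x=\phi(\theta'')$ and $y=\phi(\theta')$. Since $\theta'$ is at least as good as $\theta''$ in the problem it solves,
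\begin{equation}\label{upper}
K(\theta')/\epsilon+\kappa'\cdot y-V(\epsilon,\kappa')\le-\eta\big\{F(\theta'')-F(\theta')-\partial F(\theta')\cdot D(\theta')(x-y)\big\}.
\end{equation}
For $s=1/q\ge1$ and $\alpha,\beta\ge0$ not both zero, homogeneity gives
\[
|\beta^s-\alpha^s-s\alpha^{s-1}(\beta-\alpha)|\le C(\beta-\alpha)^2(\alpha+\beta)^{s-2}.
\]
As $\Xi$ is bounded, it follows that $|\theta''-\theta'-D(\theta')(x-y)|\le C\mathcal E(x,y)$. Also $|\theta''-\theta'|^2\le C\mathcal E(x,y)$. By Taylor's formula for $F$, the right side of (\ref{upper}) is at most $C\eta\,\mathcal E(x,y)$. Together with (\ref{growth}), this forces $x=y$ for large $T$, which is (\ref{shift}).

The support of $\theta^\circ$ is constant near $(0,\kappa)$. So (\ref{shift}) and Theorem \ref{thm:law} prove (i).

Suppose that $K(\theta^\circ)=0$ near $(0,\kappa)$. Then $\vartheta_T(F)\in\Xi^*$ for large $T$. On $\Xi^*$ both $F$ and $K$ vanish, so $\vartheta_T(F)=\theta^*$. By Theorem \ref{thm:law} (ii), $P[\hat\theta_T=\theta^*]\to1$. From now on we assume the other case of Lemma \ref{lem:gen} (i), so that $K(\theta^\circ)>0$ near $(0,\kappa)$.

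\emph{Step 3. The order of the fluctuations.} Define the bounded matrices $A=DMD$ and $J=A\,\partial w$, with $D$ and $\partial w$ evaluated at $\theta^\circ$. Differentiating $K(\theta^\circ)=\epsilon(V-\kappa\cdot x)$ gives $\partial_\kappa[K(\theta^\circ)]=\epsilon M\kappa$. By \cond{C2} (b) and Lemma \ref{lem:w} (i),
\[
\big|\partial_{\kappa_j}[K(\theta^\circ)]\big|\le Ch(\theta^\circ)\big|\partial_{\kappa_j}[w(\theta^\circ)]\big| .
\]
The vector $\partial_{\kappa_j}[w(\theta^\circ)]$ is the $j$-th row of $-MD\,\partial w$. Multiplying by $D_{jj}$, we get
\[
\epsilon|DM\kappa|\le Ch(\theta^\circ)|J|\le C|\theta^\circ-\theta^*|\,|J| .
\]
Since $\theta^\circ$ depends only on the product $\epsilon\kappa$, we have $\epsilon\partial_\epsilon\theta^\circ=-DM\kappa$. By (D3) and l'H\^opital's rule, $|\epsilon\partial_\epsilon\theta^\circ|\ge c|\theta^\circ-\theta^*|>0$ at our $\kappa$, for small $\epsilon$. Hence $|J|\ge c\epsilon$. By Lemma \ref{lem:gen} (i), there are $\nu\in[0,1]\cap\K$ and $J_0\neq0$ with
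\[
\epsilon^{-\nu}J(\epsilon,\kappa')\to J_0\qquad\text{as }(\epsilon,\kappa')\to(0,\kappa).
\]
By (\ref{M}), $\theta^\circ\to\theta^*$ in the same limit. So Lemma \ref{lem:w} (ii) gives
\begin{equation}\label{lin}
\epsilon^{-\nu}A\,\partial F(\theta^\circ)\to\Lambda_0F:=J_0\,c^F(\theta^*,\theta^*).
\end{equation}
The map $\Lambda_0$ is bounded and linear. It is non-zero, because (\ref{lin}) shows that $\Lambda_0w_i$ is the $i$-th column of $J_0$.

\emph{Step 4. Linearization.} With $\kappa'$ as in Step 2, put $\theta^s=\theta^\circ(\epsilon,\kappa+s(\kappa'-\kappa))$ for $0\le s\le1$. Write $M_s$ and $A_s$ for the corresponding matrices. Then $\theta^0=\theta^\circ_T$, $\theta^1=\vartheta_T(F)$, and
\[
\frac{d\theta^s}{ds}=\eta D(\theta^s)M_sD(\theta^1)\partial F(\theta^1).
\]
The numbers $\theta^1_j$ and $\theta^s_j$ are both zero or have a bounded ratio. In the second case $|D_{jj}(\theta^1)-D_{jj}(\theta^s)|\le C(\theta_j^s)^{-q}|\theta^1_j-\theta^s_j|$. With (\ref{M}), this gives $|M_s\{D(\theta^1)-D(\theta^s)\}|\le C|\theta^1-\theta^s|$. Let $\Delta=\sup_s|\theta^s-\theta^0|$. By (\ref{lin}), uniformly in $s$,
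\[
\frac{d\theta^s}{ds}=\eta A_s\partial F(\theta^s)+O(\eta\Delta)=\eta\epsilon^\nu\{\Lambda_0F+o(1)\}+O(\eta\Delta).
\]
Integration gives first $\Delta=O(\eta\epsilon^\nu)$, and then
\[
T^\gamma\{\vartheta_T(F)-\theta^\circ_T\}\to\Lambda_0F,\qquad\gamma=\frac{r-1}2+\nu\Big(1-\frac r2\Big)\in\Big[\frac{r-1}2,\frac12\Big].
\]
By Theorem \ref{thm:law} (i), $T^\gamma(\hat\theta_T-\theta^\circ_T)\dto\Lambda_0W$. This is a centered normal vector. It is not identically zero, because $\cB$ is the support of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sel}]
(i) Cover $\cM$ by finitely many small balls of radius less than $\delta$ centered at points of $\cM$. By (\ref{cons}), it suffices to work on the event that $\hat z_T$ lies in one of them. Let $z^*$ be its center and $S=\supp\theta^*$. Write
\[
\lambda=T^{r/2},\qquad\epsilon=\lambda/T,\qquad H=h(\hat z_T),\qquad s=|(\hat\theta_T)_{S^c}|.
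\]
Take $z'$ and $z''$ from \cond{C4} for $z=\hat z_T$. If the ball is small, the coordinates in $S$ of these three points stay in a region where they are non-zero and $|\cdot|^q$ is Lipschitz. It remains to show that $s=0$. Since $q<ab\le\min(a,b)$ and $s$ is small,
\begin{align}
\Pi(\hat\theta_T)-\Pi(\theta^*)&\ge\Pi(\hat\theta_T)-\Pi(\theta')\ge cs^q-C(H+s)^a\ge c's^q-CH^a,\label{s1}\\
\Pi(\hat\theta_T)-\Pi(\theta'')&\ge cs^q-Cs^b\ge c's^q.\label{s2}
\end{align}
By (\ref{basic}) and (\ref{s1}), $TH^2+\lambda s^q\le O_P(1)(1+\lambda H^a)$. Put $\alpha=\max(T^{-1/2},\epsilon^{1/(2-a)})$. Then $1+\lambda\alpha^a\le2T\alpha^2$, and we obtain
\[
H=O_P(\alpha),\qquad\lambda s^q=O_P(T\alpha^2).
\]
Let $q'=q/b<a$ and $v=s^b/\alpha$. Then $\lambda s^q=T\alpha^2\omega_Tv^{q'}$, where
\[
\omega_T=\epsilon\alpha^{q'-2}=\min\big(T^{(r-q')/2},\ \epsilon^{-(a-q')/(2-a)}\big)\to\infty .
\]
Hence $v=o_P(1)$. On the other hand, $\bH_T(\hat z_T)\ge\bH_T(z'')$. By (\ref{s2}) and \cond{C3},
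\[
\lambda s^q\le O_P(1)\big(\sqrt T+TH+Ts^b\big)s^b\le O_P(1)\,T\alpha^2(v+v^2).
\]
If $0<v\le1$, this says that $\omega_T\le O_P(1)v^{1-q'}\le O_P(1)$. So that event has probability tending to zero, and $s=0$ with probability tending to one.

(ii) For each $S$ with $\Xi^*\cap\Xi_S\ne\emptyset$, apply (D2) on $\Xi$ to the pair $h+|\theta_{S^c}|$, ${\rm dist}(z,\Xi^*\cap\Xi_S)$ and to the pair $|\theta_{S^c}|$, ${\rm dist}(z,\Xi_S)$. This gives the bounds of \cond{C4} on all of $\Xi$, with constants independent of $q$ and $\kappa$.

Now let all $\kappa_j=1$, and let $n_0=\min_{\Xi^*}|\supp\theta|$. By compactness there are $R\ge1$ and $\delta\in(0,1/2)$ with the following properties on $\Xi^*$. All $|\theta_j|$ are at most $R$; at least $n_0$ of them are at least $2\delta$; and $\max_{j\notin S}|\theta_j|\ge\delta$ whenever $\Xi^*\cap\Xi_S=\emptyset$.

Let $z\in\cM$, let $S$ index its $n_0$ largest coordinates in modulus, and put $s=\max_{j\notin S}|\theta_j|$, with $s=0$ if $S^c$ is empty. Since $\Pi(\theta)\le n_0R^q$, for small $q$ we have
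\[
s^q\le n_0\{R^q-(2\delta)^q\}\le1/2 .
\]
So $s\le2^{-1/q}<\delta$, and $\Xi^*\cap\Xi_S\neq\emptyset$. There is then $z'\in\Xi^*\cap\Xi_S$ with $|\theta-\theta'|\le Cs^a\le\delta$. On $[\delta,\infty)$ the function $t^q$ has Lipschitz constant at most $1/\delta$. Hence
\[
0\le\Pi(\theta')-\Pi(\theta)\le C's^a-s^q
\]
with $C'$ independent of $q$. For small $q$, this is impossible unless $s=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:iid}}\label{sec:proofiid}
Let $f(x,z)=\rho(x,z)-\E\rho(X,z)$ on $\cD$. On $\Xi$ this equals $\rho-1$. The elements $f_i=f(X_i,\cdot)$ of $A(\cD)$ are centered, and $\|f_i\|\le CB_i$, where $B_i=B(X_i)$. By the central limit theorem in a separable Hilbert space, $W_T=T^{-1/2}\sum_{i\le T}f_i$ converges to a Gaussian element $W$ with the covariance of $f_1$. The support $\cB$ of $W$ is the orthogonal complement of the kernel of that covariance, so $f_i\in\cB$ almost surely. This gives \cond{C2} (a).

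Let $e_z\in\cB$ represent evaluation at $z$. By Lemma \ref{lem:w} (i),
\begin{equation}\label{ez}
\|e_z-e_{z'}\|\le Cd(z,z'),\qquad\|e_z\|\le Ch(z).
\end{equation}
In particular $|f_i(z)-f_i(z')|\le CB_id(z,z')$ and $|f_i(z)|\le CB_ih(z)$. The moments $\E f_1(z)^j$ are analytic in $z$, so $h$ is subanalytic. Below we use $f_i(z)^j=\langle f_i^{\otimes j},e_z^{\otimes j}\rangle$ in the Hilbert tensor power of $\cB$.

\emph{Condition} \cond{C1}. For $0<1+y\le B$ we have $\log(1+y)\le y-y^2/(2B^2)$. Logarithmic bounds of this kind are used in a similar way by Gassiat \cite{Ga}. The law of large numbers for $f_i^{\otimes2}/B_i^2$ and (\ref{ez}) give, uniformly in $z$,
\[
\cH_T(z)\le C\|W_T\|\sqrt T\,h(z)-\frac T2\Big\{\E\big[f_1(z)^2/B_1^2\big]+o_P(1)h(z)^2\Big\}.
\]
By the Cauchy--Schwarz inequality,
\[
h^4\le\E[f_1^2/B_1^2]\,\E[f_1^2B_1^2]\le Ch^2\,\E[f_1^2/B_1^2].
\]
So $\E[f_1^2/B_1^2]\ge ch^2$. This proves \cond{C1}, and it also shows that ${\rm KL}\ge ch^2$.

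\emph{Condition} \cond{C3}. Put $\ell_n(y)=\log(1+y)-\sum_{j=1}^n(-1)^{j+1}y^j/j$. Then $\ell_n'(y)=(-y)^n/(1+y)$. Since $1+f_i\ge1/B_i$ on $\Xi$,
\begin{equation}\label{rem}
|\ell_n(f_i(z))-\ell_n(f_i(z'))|\le CB_i^{n+2}\{h(z)+h(z')\}^nd(z,z').
\end{equation}
Now $\cH_T=\sqrt TW_T+\sum_i\ell_1(f_i)$. So \cond{C3} follows from (\ref{ez}), from (\ref{rem}) with $n=1$, and from $|h(z)-h(z')|\le d(z,z')\le C|z-z'|$.

\emph{Condition} \cond{C2} (b), (c). Fix $\sigma\in(0,(2-r)/4)$ and an integer $n\ge2$ with $n\sigma>1/2$. Define the subanalytic function
\[
K=\sum_{j=2}^n\frac{(-1)^j}j\,\E f_1^j+C_1h^{n+1}.
\]
The sum equals $h^2/2+O(h^3)$, so $K\ge ch^2$ if the constant $C_1$ is large. By (\ref{ez}),
\begin{equation}\label{tensor}
\|e_z^{\otimes j}-e_{z'}^{\otimes j}\|\le C\{h(z)+h(z')\}^{j-1}d(z,z'),
\end{equation}
which gives the other bound in (b). Put $S_{j,T}=T^{-1/2}\sum_i(f_i^{\otimes j}-\E f_1^{\otimes j})$. The second moment of $\|S_{j,T}\|$ does not depend on $T$. The expansion in \cond{C2} holds with
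\[
R_T(z)=\sum_{j=2}^n\frac{(-1)^{j+1}}j\big\langle S_{j,T},e_z^{\otimes j}\big\rangle+T^{-1/2}\sum_{i\le T}\ell_n(f_i(z))+C_1\sqrt T\,h(z)^{n+1}.
\]
By (\ref{rem}) and (\ref{tensor}), (c) holds with $\varrho_T=O_P(T^{-\sigma}+T^{1/2-n\sigma})$.

\emph{The centering.} By (\ref{rem}) with $z'\in\Xi^*$, we have $|{\rm KL}-K|\le Ch^{n+1}$. In the setting of Theorem \ref{thm:normal}, let $\tilde\theta_T$ minimize $T\,{\rm KL}+E_T$. At both $\tilde\theta_T$ and $\theta^\circ_T$ we have $h=O(\epsilon^{1/2})$. So $\tilde\theta_T$ minimizes $K/\epsilon+\kappa\cdot\phi$ up to an error $O(\epsilon^{(n-1)/2})$. By (\ref{growth}),
\[
|\tilde\theta_T-\theta_T^\circ|^2=O(\epsilon^{(n-1)/2}),
\]
which is $o(1/T)$ if $n$ is chosen large enough. Since $\gamma\le1/2$, the two centerings give the same limit. \qed

\end{document}
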